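\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}

\title[The one-dimensional Robin gap]{A short proof of the one-dimensional fundamental gap inequality with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, among convex potentials on an interval, only the constants minimise the fundamental gap under Robin boundary conditions. The proof removes the earlier restriction on the Robin parameter. Its first step also treats symmetric single-well potentials, and extends to the $p$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fundamental gap} of a Schr\"odinger operator is the energy needed to pass from the ground state to the first excited state. A basic problem is to find how small it can be when the potential has a prescribed shape.

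On an interval, constant potentials minimise the Dirichlet gap among symmetric single-well potentials, by Ashbaugh and Benguria \cite{AB}, and both the Dirichlet and Neumann gaps among convex potentials, by Lavine \cite{L}. The sharp Dirichlet bound on convex domains is due to Andrews and Clutterbuck \cite{AC}. Andrews, Clutterbuck and Hauer \cite{ACH} extended Lavine's theorem to Robin parameters $\alpha\ge-\frac12$ on $(-1,1)$. Building on their result for linear potentials, Ashbaugh and Kielty \cite{AK} allowed different parameters at the two ends; they also conjectured that the restriction $\alpha\ge-\frac12$ is unnecessary. For Dirichlet conditions, Chen and Hauer \cite{CH} recently gave a proof by rescaling nodal intervals, which covers the $p$-Laplacian.

In this paper we simplify the proof of the theorem of \cite{ACH}. We keep Lavine's plan of passing from convex to linear potentials, and from linear to constant ones. In \cite{ACH} the first step is a deformation of the potential, which \cite{AK} combines with a compactness argument. We replace it by one direct comparison, with the linear potential whose second eigenfunction has the same zero. In the second step, \cite{ACH} produces a minimising slope from Airy asymptotics, and controls the boundary terms through a chain of comparisons with the zero potential. We show instead that the gap increases with the slope. No minimiser or asymptotic analysis is needed, and the boundary terms are controlled by a reflection and a single equation.

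Throughout, $I=(-1,1)$, potentials belong to $C(\bar I)$, and $\alpha\in(-\infty,\infty]$ is fixed. We study
\begin{equation}\label{problem}
 -u''+Vu=\lambda u\quad\text{on }I,\qquad u'(\pm1)=\mp\alpha u(\pm1),
\end{equation}
where $\alpha=\infty$ stands for $u(\pm1)=0$. The eigenpairs are $(u_i,\lambda_i)$ with $\lambda_0<\lambda_1<\cdots$, and the gap is
\[
 \Gamma(V):=\lambda_1-\lambda_0 .
\]
We call the unique zero of $u_1$ in $I$ the \emph{node} of $V$. A function is \emph{single-well} if it is non-increasing on $[-1,x_0]$ and non-decreasing on $[x_0,1]$ for some $x_0\in\bar I$. Convex functions are single-well.

Our first result is the comparison just mentioned.

\begin{theorem}\label{same node}
If $V$ and $\tilde V$ have the same node and $V-\tilde V$ is single-well, then $\Gamma(V)\ge\Gamma(\tilde V)$, with equality only if $V-\tilde V$ is constant.
\end{theorem}

Every even potential has node $0$. Taking $\tilde V=0$ therefore gives $\Gamma(V)>\Gamma(0)$ for non-constant symmetric single-well potentials. For even $V$ and $\tilde V$, Theorem~\ref{same node} is known \cite{AB,ACH,AK}. Allowing other nodes yields the reduction to linear potentials.

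\begin{theorem}\label{convex to linear}
If $V$ is convex and not affine, then $\Gamma(V)>\Gamma(ax)$ for some $a\in\R$.
\end{theorem}

\begin{theorem}\label{linear}
The even function $a\mapsto\Gamma(ax)$ has positive derivative on $(0,\infty)$.
\end{theorem}

Since adding a constant to $V$ does not change the gap, these two statements together give the main theorem.

\begin{theorem}\label{main}
For every $\alpha\in(-\infty,\infty]$ and every convex potential $V$,
\[
 \Gamma(V)\ge\Gamma(0),
\]
with equality if and only if $V$ is constant.
\end{theorem}

For $\alpha\ge-\frac12$ this is the theorem of \cite{ACH}. For $\alpha<-\frac12$ it proves the convex case of the conjecture in \cite[Section~3]{AK}, for which we know of no earlier proof. We do not address the other case of that conjecture, on non-symmetric single-well potentials.

Several ingredients come from earlier work, and are proved again here. Lemma~\ref{ratio} goes back to \cite{AB,L}. The integral identities behind Lemmas~\ref{boundary} and~\ref{moment}, and their use to exclude a critical slope, are Lavine's; their Robin form is from \cite{ACH}. The inequalities between boundary values in Lemmas~\ref{ground} and~\ref{boundary} also appear in \cite{ACH}, with longer proofs. Monotonicity of a gap in a linear field is familiar from the GHS inequality of statistical mechanics \cite{EMN}, which we do not use.

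Section~\ref{prelim} collects the facts we need about eigenfunctions, and Section~\ref{comparison} proves Theorems~\ref{same node} and~\ref{convex to linear}. Section~\ref{estimates} contains three estimates for linear potentials, from which Section~\ref{proof} deduces Theorem~\ref{linear} for $\alpha\ge-\frac12$. This completes the proof of the theorem of \cite{ACH}. The last two sections are extensions: Section~\ref{negative} treats $\alpha<-\frac12$, and Section~\ref{plaplace} carries Theorems~\ref{same node} and~\ref{convex to linear} over to the $p$-Laplacian.

\section{Preliminary results}\label{prelim}

We take two standard facts for granted. The first is Sturm's theorem \cite[Chapter~8]{CL}: the eigenvalues are simple, and $u_i$ has exactly $i$ zeros in $I$, all of them simple. Note also that $u_i(\pm1)\ne0$ if $\alpha<\infty$, and $u_i'(\pm1)\ne0$ if $\alpha=\infty$. Writing $z$ for the node, we normalise so that $\int_Iu_i^2\dx=1$, $u_0>0$ on $I$, and $u_1>0$ on $(z,1)$. We put
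\[
 \psi:=u_1^2-u_0^2,\qquad\text{so that}\qquad\int_I\psi\dx=0 .
\]
The second fact is first-order perturbation theory \cite[Chapter~VII]{K}: for $V=ax$, both $\lambda_i$ and $u_i^2\in C(\bar I)$ depend smoothly on $a$, and $\frac{\mathrm d}{\mathrm da}\lambda_i=\int_Ixu_i^2\dx$. Hence
\begin{equation}\label{derivative}
 \frac{\mathrm d}{\mathrm da}\Gamma(ax)=\int_Ix\psi\dx .
\end{equation}

\begin{lemma}\label{ratio}
For any potential, $u_1/u_0$ extends to a continuous, strictly increasing function on $\bar I$. If $\int_Ix\psi\dx=0$, then
\begin{equation}\label{critical}
 \int_Ix^2\psi\dx>0,\qquad\text{and}\qquad\psi(\pm1)>0\ \text{ when }\alpha<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian $W=u_0u_1'-u_1u_0'$ vanishes at $\pm1$, and $W'=-\Gamma u_0u_1$ is positive on $(-1,z)$ and negative on $(z,1)$. Thus $(u_1/u_0)'=W/u_0^2>0$ on $I$. For $\alpha=\infty$, the ratio extends to $\pm1$ by l'H\^opital's rule.

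It follows that there are $-1\le\xi_-<z<\xi_+\le1$ with $\psi<0$ on $(\xi_-,\xi_+)$ and $\psi>0$ on $I\setminus[\xi_-,\xi_+]$. If $\int_Ix\psi\dx=0$, then $\psi$ is orthogonal to affine functions, so
\[
 \int_Ix^2\psi\dx=\int_I(x-\xi_-)(x-\xi_+)\psi\dx>0 .
\]
Moreover $\xi_\pm\in I$, since otherwise $(x-\xi_+)\psi$ or $(x-\xi_-)\psi$ would have one sign and a non-zero integral. Hence $|u_1/u_0|>1$ at $\pm1$, which gives $\psi(\pm1)>0$ when $\alpha<\infty$.
\end{proof}

\section{Comparison of potentials with the same node}\label{comparison}

\begin{proof}[Proof of Theorem~\ref{same node}]
Quantities belonging to $\tilde V$ carry a tilde. After adding a constant to $\tilde V$, we may assume $\lambda_1=\tilde\lambda_1$. Put $D=V-\tilde V$. We must show that $\lambda_0<\tilde\lambda_0$ unless $D\equiv0$.

The functions $m_i=u_i\tilde u_i$ and $J_i=u_i'\tilde u_i-u_i\tilde u_i'$ satisfy
\begin{equation}\label{J}
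 J_i'=(D-\lambda_i+\tilde\lambda_i)\,m_i,\qquad J_i(\pm1)=0,\qquad J_1(z)=0 .
\end{equation}
Integrating, we obtain
\begin{equation}\label{means}
 \int_{-1}^zDm_1\dx=\int_z^1Dm_1\dx=0,\qquad
 \int_IDm_0\dx=(\lambda_0-\tilde\lambda_0)\int_Im_0\dx .
\end{equation}
Since $m_1>0$ on $I\setminus\{z\}$, the function $D$ has a zero on each side of $z$. As $D$ is single-well, $\{D\le0\}$ is therefore an interval $[\eta_-,\eta_+]$ with $\eta_-<z<\eta_+$.

By Lemma~\ref{ratio}, $\kappa=m_1/m_0=(u_1/u_0)(\tilde u_1/\tilde u_0)$ is positive and strictly decreasing on $[-1,z)$, and positive and strictly increasing on $(z,1]$. Hence $D\,(\kappa-\kappa(\eta_-))\ge0$ on $(-1,z)$, and \eqref{means} gives
\[
 -\kappa(\eta_-)\int_{-1}^zDm_0\dx=\int_{-1}^zD\,\big(\kappa-\kappa(\eta_-)\big)\,m_0\dx\ge0,
\]
with equality only if $D\equiv0$ on $(-1,z)$. The same holds on $(z,1)$ with $\eta_+$ in place of $\eta_-$. Thus $\int_IDm_0\dx<0$ unless $D\equiv0$, and the last identity in \eqref{means} finishes the proof.
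\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex to linear}]
Let $z$ be the node of $V$. For every $a$, the function $V-ax$ is convex and non-constant. By Theorem~\ref{same node}, it is enough to find $a$ such that $ax$ has node $z$.

Let $\mu_-(a)$ and $\mu_+(a)$ be the lowest eigenvalues for the potential $a(x-z)$ on $(-1,z)$ and $(z,1)$, with the Dirichlet condition at $z$ and the given condition at the other end. As minima of Rayleigh quotients, they are continuous in $a$. When $a\to+\infty$, any fixed test function shows that $\mu_-(a)\to-\infty$, while $\mu_+(a)\ge\mu_+(0)$. When $a\to-\infty$, the roles are reversed. So $\mu_-(a)=\mu_+(a)$ for some $a$. Scaled to have the same derivative at $z$, the two eigenfunctions join to form an eigenfunction on $I$ whose only zero in $I$ is $z$. By Sturm's theorem it is the second eigenfunction.
\end{proof}

\section{Estimates for linear potentials}\label{estimates}

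In this section $V=ax$ with $a>0$. For an eigenfunction $u$ and a point $c\in I$, let $k(s)=u'(c+s)u(c-s)+u(c+s)u'(c-s)$. Then
\begin{equation}\label{reflection}
 k'(s)=2as\,u(c+s)u(c-s),\qquad
 \frac{\mathrm d}{\mathrm ds}\,\frac{u(c+s)}{u(c-s)}=\frac{k(s)}{u(c-s)^2}.
\end{equation}

\begin{lemma}\label{ground}
We have $\int_Ixu_0^2\dx<0$, and $u_0(1)<u_0(-1)$ when $\alpha<\infty$.
\end{lemma}

\begin{proof}
Take $u=u_0$ and $c=0$ in \eqref{reflection}. Then $k'>0$ on $(0,1)$, and $k(1)=0$ by the boundary conditions. So $k<0$ on $[0,1)$, and $u_0(s)/u_0(-s)$ decreases strictly from the value $1$. Both claims follow.
\end{proof}

Next, let $E_i=(u_i')^2+(\lambda_i-ax)u_i^2$. The equation gives
\begin{equation}\label{energy}
 E_i'=-au_i^2,\qquad (u_i^2)''=2E_i+4(ax-\lambda_i)u_i^2 .
\end{equation}

\begin{lemma}\label{boundary}
If $\alpha<\infty$ and $\psi(\pm1)>0$, then $\psi(1)>\psi(-1)$ and $E_1(1)>0$.
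\end{lemma}

\begin{proof}
We have $E_i(\pm1)=(\lambda_i+\alpha^2\mp a)u_i(\pm1)^2$. Put $A=\lambda_1+\alpha^2$. Since $E_1(-1)>E_1(z)=u_1'(z)^2$, we know that $A+a>0$. By \eqref{energy}, $E_i(-1)-E_i(1)=a$ for both $i=0$ and $i=1$. Subtracting these two equations gives
\[
 (A-a)\,\psi(1)=(A+a)\,\psi(-1)+\Gamma\,\big(u_0(-1)^2-u_0(1)^2\big).
\]
By Lemma~\ref{ground}, $(A-a)\psi(1)>(A+a)\psi(-1)>0$. This forces $A>a$ and $\psi(1)>\psi(-1)$.
\end{proof}

\begin{lemma}\label{moment}
Suppose that $\alpha=\infty$, or that $-\frac12\le\alpha<\infty$ and $\psi(\pm1)>0$. Then
\begin{equation}\label{key}
 4\lambda_1\int_Ix\psi\dx>5a\int_Ix^2\psi\dx .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int_I2xE_i\dx=a\int_I(x^2-1)u_i^2\dx$. Hence, by \eqref{energy},
\[
 \int_Ix\,(u_i^2)''\dx=\int_I(5ax^2-4\lambda_ix)\,u_i^2\dx-a .
\]
Subtracting the case $i=1$ from the case $i=0$, we find
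\[
 4\lambda_1\int_Ix\psi\dx-5a\int_Ix^2\psi\dx
 =\big[\psi-x\psi'\big]_{-1}^{1}-4\Gamma\int_Ixu_0^2\dx .
\]
The boundary term is zero if $\alpha=\infty$. Otherwise it equals $(1+2\alpha)(\psi(1)-\psi(-1))$, which is non-negative by Lemma~\ref{boundary}. Lemma~\ref{ground} now shows that the right-hand side is positive.
\end{proof}

\section{Proof of Theorem~\ref{linear} for $\alpha\ge-\frac12$}\label{proof}

The substitution $x\mapsto-x$ shows that $\Gamma(ax)$ is even in $a$. By \eqref{derivative}, its derivative is the continuous function $G(a)=\int_Ix\psi\dx$, and $G(0)=0$.

If $G(a)=0$ for some $a>0$, then \eqref{critical} holds. Lemma~\ref{moment} then applies and gives $\int_Ix^2\psi\dx<0$, contradicting \eqref{critical}. So $G$ has no zero in $(0,\infty)$.

It remains to find the sign of $G$ for small $a>0$. At $a=0$ we have \eqref{critical}. We also have $\lambda_1>0$ there: otherwise the odd function $u_1$ would be positive and convex on $(0,1)$, so that $u_1'(1)\ge u_1(1)>0$ and $\alpha\le-1$. These strict inequalities persist for small $a>0$, and \eqref{key} then gives $G(a)>0$. Hence $G>0$ on $(0,\infty)$.\qed

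\section{Proof of Theorem~\ref{linear} for $\alpha<-\frac12$}\label{negative}

In this range we replace Lemma~\ref{moment} by a reflection in the node.

\begin{lemma}\label{excited}
Let $V=ax$ with $a>0$. If $\alpha\le0$ and $\psi(\pm1)>0$, then $\int_Ix\psi\dx>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{boundary} and \eqref{energy}, $E_1>0$ on $\bar I$. So $\phi=u_1'/u_1$ satisfies $\phi'=-E_1/u_1^2<0$ away from $z$, and the boundary conditions give
\begin{equation}\label{phi}
 \phi\le\alpha\le0\ \text{ on }[-1,z),\qquad\phi\ge-\alpha\ge0\ \text{ on }(z,1].
\end{equation}
In particular, $u_1$ is non-decreasing.

Take $u=u_1$ and $c=z$ in \eqref{reflection}, and let $0<s\le1-|z|$. Since $k(0)=0$ and $u_1(z+s)u_1(z-s)<0$, we have $k(s)<0$. The ratio $u_1(z+s)/u_1(z-s)$ thus decreases from its limit $-1$ at $s=0$, and
\begin{equation}\label{two}
 u_1(z+s)>|u_1(z-s)|,\qquad
 \phi(z+s)+\phi(z-s)=\frac{k(s)}{u_1(z+s)u_1(z-s)}>0 .
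\end{equation}
If $z\ge0$, the second inequality at $s=1-z$ gives $\phi(2z-1)>\alpha$, contrary to \eqref{phi}. Hence $z<0$.

Now let $0<x\le1$. If $-x\ge z$, then $0\le u_1(-x)\le u_1(x)$ by monotonicity. If $-x<z$, then \eqref{two} with $s=x+z$ gives $|u_1(-x)|<u_1(x+2z)\le u_1(x)$. Therefore $\int_Ixu_1^2\dx\ge0$, while $\int_Ixu_0^2\dx<0$ by Lemma~\ref{ground}.
\end{proof}

We conclude as in Section~\ref{proof}. At a zero of $G$ we have $\psi(\pm1)>0$ by Lemma~\ref{ratio}, so Lemma~\ref{excited} excludes zeros in $(0,\infty)$. Since $G(0)=0$, the inequalities $\psi(\pm1)>0$ hold at $a=0$ and hence for small $a>0$, where Lemma~\ref{excited} gives $G(a)>0$. This completes the proofs of Theorems~\ref{linear} and~\ref{main}.\qed

\section{The $p$-Laplacian}\label{plaplace}

Let $1<p<\infty$ and $\alpha\in\R$, and write $\Gamma_p(V)=\lambda_1-\lambda_0$ for the gap of
\[
 -(|u'|^{p-2}u')'+V|u|^{p-2}u=\lambda|u|^{p-2}u,\qquad
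 |u'|^{p-2}u'=\mp\alpha|u|^{p-2}u\ \text{ at }\pm1 .
\]
Sturm's theorem remains true \cite{BD}: the eigenvalues are simple, and $u_i\in C^1(\bar I)$ has exactly $i$ zeros in $I$, all simple, and none at $\pm1$. The lowest eigenvalue is again the minimum of the Rayleigh quotient. The next statement contains the two nonlinear results of \cite{ACH}.

\begin{theorem}
Theorems~\ref{same node} and~\ref{convex to linear} hold with $\Gamma_p$ in place of $\Gamma$. In particular, $\Gamma_p(V)>\Gamma_p(0)$ for every non-constant symmetric single-well potential $V$.
\end{theorem}

\begin{proof}
Section~\ref{comparison} applies unchanged once we have functions $m_i$ and $J_i$ satisfying \eqref{J}, with $m_0>0$, with $m_1>0$ away from $z$, and with $\kappa=m_1/m_0$ strictly decreasing to the left of $z$ and strictly increasing to the right.

As in \cite{ACH}, we use the Riccati variables $v_i=|u_i'|^{p-2}u_i'/(|u_i|^{p-2}u_i)$. They satisfy
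\[
 v_i'=V-\lambda_i-H(v_i),\qquad v_i(\pm1)=\mp\alpha,\qquad H(v):=(p-1)|v|^{p/(p-1)} .
\]
The function $b(v,w)=\int_0^1H'(tv+(1-t)w)\,\mathrm dt$ is continuous and strictly increasing in each variable, and $H(v)-H(w)=b(v,w)(v-w)$. The difference $d=v_0-v_1$ vanishes at $\pm1$ and solves $d'+b(v_0,v_1)d=\Gamma_p(V)>0$. Hence $v_1<v_0$ on $(-1,z)$ and $v_1>v_0$ on $(z,1)$, and likewise for $\tilde v_0,\tilde v_1$.

Let $m_i$ be a positive solution of $m_i'=b(v_i,\tilde v_i)m_i$, on $\bar I$ for $i=0$ and on $\bar I\setminus\{z\}$ for $i=1$. Then $(\log\kappa)'=b(v_1,\tilde v_1)-b(v_0,\tilde v_0)$ has the required signs. The functions $J_i=m_i(v_i-\tilde v_i)$ satisfy the first two identities in \eqref{J}. Finally, $b(v_1,\tilde v_1)$ lies between $H'(v_1)=pu_1'/u_1$ and $H'(\tilde v_1)=p\tilde u_1'/\tilde u_1$, so it equals $(p+o(1))/(x-z)$ as $x\to z$. Thus $m_1=|x-z|^{p+o(1)}$, whereas $v_1$ and $\tilde v_1$ are $O(|x-z|^{1-p})$. So $J_1\to0$ at $z$, which is the third identity.
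\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{ACH} B.~Andrews, J.~Clutterbuck and D.~Hauer, \emph{The fundamental gap for a one-dimensional Schr\"odinger operator with Robin boundary conditions}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1481--1493. Our description follows arXiv:2002.06900.

\bibitem{AB} M.~S. Ashbaugh and R.~Benguria, \emph{Optimal lower bound for the gap between the first two eigenvalues of one-dimensional Schr\"odinger operators with symmetric single-well potentials}, Proc. Amer. Math. Soc. \textbf{105} (1989), 419--424.

\bibitem{AK} M.~S. Ashbaugh and D.~Kielty, \emph{Spectral gaps of 1-D Robin Schr\"odinger operators with single-well potentials}, J. Math. Phys. \textbf{61} (2020); arXiv:2006.00308.

\bibitem{BD} P.~Binding and P.~Dr\'abek, \emph{Sturm--Liouville theory for the $p$-Laplacian}, Studia Sci. Math. Hungar. \textbf{40} (2003), no.~4.

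\bibitem{CH} R.~Chen and D.~Hauer, \emph{Fundamental gaps for the Dirichlet $p$-Laplacian on convex domains}, arXiv:2608.13443 (2026).

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem{EMN} R.~S. Ellis, J.~L. Monroe and C.~M. Newman, \emph{The GHS and other correlation inequalities for a class of even ferromagnets}, Comm. Math. Phys. \textbf{46} (1976), 167--182.

\bibitem{K} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{L} R.~Lavine, \emph{The eigenvalue gap for one-dimensional convex potentials}, Proc. Amer. Math. Soc. \textbf{121} (1994), 815--821.

\end{thebibliography}

\end{document}
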